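\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\un}{^{(n)}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{A short proof of the functional combinatorial central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour and Janson showed that the partial sum process associated with
Hoeffding's combinatorial statistic is close to a Gaussian process, the error
for smooth functionals being at most a multiple of the Lyapounov ratio. This
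paper gives a short proof of their bound, with an explicit constant. A coupling
of three permutations turns the quantity to be estimated into a single Taylor
remainder, to which H\"older's inequality is applied once. Weak convergence is
then deduced from a maximal inequality. This shortens the proof of the limit
theorem as well, and removes a factor $\log^2 n$ from its hypothesis.
\end{abstract}

\noindent{\it Keywords:} combinatorial central limit theorem; Gaussian process;
Stein's method; maximal inequality

\section{Introduction}

Let $a_0$ be a real $n\times n$ matrix, $n\ge2$, and let $\pi$ be uniformly
distributed on the permutations of $[n]:=\{1,\dots,n\}$. Hoeffding~(1951) gave
conditions for $\sum_i a_0(i,\pi(i))$ to be asymptotically normal, and
Bolthausen~(1984) bounded the error in the approximation by a multiple of a
Lyapounov ratio. Barbour and Janson~(2009) obtained a corresponding result for
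the whole process of partial sums.

To describe it, subtract from each row of $a_0$ its mean, obtaining a
matrix~$a$ with
\begin{equation}\label{rows}
  \sum_{j=1}^n a(i,j)=0,\qquad i\in[n].
\end{equation}
Nothing is assumed about the column sums. For an arbitrary scale factor
$s(a)>0$, and with $J_u:=\mathbf 1_{[u,1]}\in D[0,1]$, put
\begin{equation}\label{Y-def}
  Y:=Y(\pi):=\frac1{s(a)}\sum_{i=1}^n a(i,\pi(i))J_{i/n},
  \qquad
  \Lambda(a):=\frac1{ns^3(a)}\sum_{i,j=1}^n|a(i,j)|^3 .
\end{equation}
By \eqref{rows}, $\sum_{k\ne l}a(i,k)a(j,l)=-\sum_l a(i,l)a(j,l)$. The centred
random variables $a(i,\pi(i))/s(a)$ therefore have covariances
\begin{equation}\label{cov}
  \sigma_{ij}:=\frac{\delta_{ij}-1/n}{(n-1)s^2(a)}\sum_{l=1}^n a(i,l)a(j,l),
\end{equation}
where $\delta_{ij}$ is the Kronecker delta. Let $(W_1,\dots,W_n)$ be a centred
Gaussian vector with these covariances, and put
\begin{equation}\label{Z-def}
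  Z:=\sum_{i=1}^n W_iJ_{i/n}.
\end{equation}
The main theorem of Barbour and Janson (2009, Theorem~2.1) bounds
$|\ex g(Y)-\ex g(Z)|$ by a multiple of $\Lambda(a)$, for smooth
functionals~$g$. Their proof conditions first on $\pi(i)$ and then on both
$\pi(i)$ and $\pi^{-1}(l)$. It uses couplings defined case by case, and rests
on two lengthy third moment calculations, most of which are left to the reader.
Kasprzak~(2020) treated the problem by exchangeable pairs, allowing the entries
of the matrix to be random. In his approach, an abstract approximation theorem
leaves a covariance term that has to be estimated separately. Both proofs
depend on solving a Stein equation on $D[0,1]$, as in Barbour~(1990).

In Theorem~\ref{main}, we prove the bound directly. A random transposition
changes $Y$ by an increment~$\Delta$, and a second relabelling, of at most four
indices, gives a copy $Y^*$ of $Y$ that is independent of~$\Delta$. Taylor's
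formula then yields the exact identity~\eqref{identity}, in which only these
variables appear. The differences to be estimated there are sums of at most
eight terms, \emph{all with the same distribution} up to sign. Hence no cases
have to be distinguished, and no multiple sums have to be evaluated. Nor is the
covariance of $\Delta$ computed term by term, since it is given by the same
Taylor formula, applied to a quadratic functional.

The devices used in this proof are known; what is offered here is an
arrangement of them that makes the calculations unnecessary. The random
transposition goes back to Ho and Chen~(1978) and Stein~(1986), and expanding
$\ex f(Y')=\ex f(Y)$ instead of using exchangeability is due to
R\"ollin~(2008). Modifying a permutation in four places to gain independence is
Bolthausen's~(1984) idea; see also Goldstein~(2005) and Chen and Fang~(2015).
The closest antecedent of our argument is in Chen and R\"ollin~(2010), who
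showed for real random variables how an auxiliary variable independent of the
increment leads to third moment bounds. R\"ollin~(2013) carried this over to
vectors, using the interpolation of Slepian~(1962) in place of the Stein
equation, as we do.

Barbour and Janson (2009, Theorem~3.3) also proved weak convergence to a
continuous Gaussian process, for sequences of matrices satisfying
$\Lambda\un(a)\log^2n\to0$ and a condition on the covariances. The logarithm
arises from approximating the indicators of balls by smooth functionals, in
their Proposition~3.1, on which Kasprzak~(2020) also relies. As Barbour, Ross
and Zheng~(2024) point out, such a rate is not needed if tightness can be
established. We establish it by means of a maximal inequality,
Lemma~\ref{maximal}, and obtain the limit theorem under the condition
$\Lambda\un(a)\to0$ in Theorem~\ref{limit}. For rearrangements of a single
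sequence, maximal inequalities and their connection with random signs have a
long history; see Pozdnyakov and Steele~(2013) and Chobanyan, Levental and
Salehi~(2015). We know of no reference for the matrix version used here.

\section{The pre-limiting bound}

Give $D:=D[0,1]$ the supremum norm $\|\cdot\|$, and write
$\|B\|:=\sup_{\|h\|=1}|B[h,\dots,h]|$ for a symmetric multilinear form~$B$. For
a twice Fr\'echet differentiable $f\colon D\to\re$, define
\begin{align*}
  L(f)&:=\sup_{w\in D,\ h\ne0}\frac{\|D^2f(w+h)-D^2f(w)\|}{\|h\|},\\
  \|f\|_M&:=\sup_{w\in D}\frac{|f(w)|}{1+\|w\|^3}
     +\sup_{w\in D}\frac{\|Df(w)\|}{1+\|w\|^2}
     +\sup_{w\in D}\frac{\|D^2f(w)\|}{1+\|w\|}+L(f),
\end{align*}
and let $M$ consist of those $f$ for which $\|f\|_M<\infty$. For a bilinear
form $B$, set
\[
  \Sigma(B):=\sum_{i,j=1}^n\sigma_{ij}B[J_{i/n},J_{j/n}]=\ex B[Y,Y].
\]
The Stein operator associated with $Z$ is then
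\[
  (\cA f)(w):=-Df(w)[w]+\Sigma(D^2f(w)).
\]

\begin{theorem}\label{main}
Let $a$ satisfy \eqref{rows}, let $s(a)>0$, and let $Y$, $\Lambda(a)$ and $Z$
be given by \eqref{Y-def} and~\eqref{Z-def}. Then, for all $f,g\in M$,
\begin{align}
  |\ex(\cA f)(Y)|&\le 32\,\Lambda(a)L(f),\label{bound1}\\
  |\ex g(Y)-\ex g(Z)|&\le \tfrac{32}3\,\Lambda(a)L(g).\label{bound2}
\end{align}
\end{theorem}

Since $L(f)\le\|f\|_M$, this gives Theorem~2.1 of Barbour and Janson~(2009),
with $K=32$. Their second inequality contains a further constant, bounding the
solution of the Stein equation. It follows in that form on substituting the
solution into \eqref{bound1}, but \eqref{bound2} shows that the constant is not
needed.

\begin{proof}
Write $v(i,j):=a(i,j)J_{i/n}/s(a)$, so that $Y(\pi)=\sum_iv(i,\pi(i))$.

\medskip\noindent\emph{The coupling.}
Let $(I_1,I_2)$ and $(I_3,I_4)$ be uniformly chosen ordered pairs of distinct
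elements of $[n]$, independent of each other and of~$\pi$. The two pairs may
overlap. Let $\tau$ be a permutation that fixes every point outside
$\{I_1,I_2,I_3,I_4\}$ and satisfies $\tau(I_3)=I_1$ and $\tau(I_4)=I_2$, chosen
by any rule depending on the four indices alone. Such a $\tau$ exists, because
an injection between subsets of a finite set extends to a permutation of that
set. Put
\[
  \pi':=\pi\circ(I_1\ I_2),\quad \pi^*:=\pi\circ\tau,\quad
  Y':=Y(\pi'),\quad Y^*:=Y(\pi^*),
\]
and
\[
  \Delta:=Y'-Y=v(I_1,\pi(I_2))+v(I_2,\pi(I_1))-v(I_1,\pi(I_1))-v(I_2,\pi(I_2)).
\]
Given the indices, each of $\pi$, $\pi'$ and $\pi^*$ is uniformly distributed.
Thus each is a uniform permutation independent of $(I_1,\dots,I_4)$, and $Y'$
and $Y^*$ have the same law as~$Y$. Now $\Delta$ is a function of
\[
  (I_1,I_2,\pi(I_1),\pi(I_2))=(I_1,I_2,\pi^*(I_3),\pi^*(I_4)),
\]
and, conditionally on any value of $\pi^*$, the right hand side consists of two
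independent uniform pairs of distinct elements. Hence $\Delta$ is independent
of~$Y^*$. Finally, \eqref{rows} gives $\sum_{j\ne i}v(i,\pi(j))=-v(i,\pi(i))$,
so that
\begin{equation}\label{drift}
  \ex(\Delta\mid\pi)=-\frac{2Y}{n(n-1)}-\frac{2Y}n=-\lambda Y,
  \qquad\lambda:=\frac2{n-1}.
\end{equation}

\medskip\noindent\emph{The identity.}
Take expectations in Taylor's formula
\[
  f(Y')-f(Y)-Df(Y)[\Delta]=\int_0^1(1-u)\,D^2f(Y+u\Delta)[\Delta,\Delta]\,du .
\]
Because $\ex f(Y')=\ex f(Y)$, it follows from \eqref{drift} that
\begin{equation}\label{taylor}
  \lambda\,\ex Df(Y)[Y]=\int_0^1(1-u)\,\ex D^2f(Y+u\Delta)[\Delta,\Delta]\,du .
\end{equation}
For the functional $w\mapsto B[w,w]$, with $B$ a fixed bounded symmetric
bilinear form, this reads $\lambda\Sigma(B)=\frac12\ex B[\Delta,\Delta]$. By
independence, we may condition on $Y^*$ and take $B=D^2f(Y^*)$, which gives
\[
  \lambda\,\ex\Sigma(D^2f(Y))=\lambda\,\ex\Sigma(D^2f(Y^*))
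  =\tfrac12\,\ex D^2f(Y^*)[\Delta,\Delta].
\]
Subtracting \eqref{taylor}, we arrive at
\begin{equation}\label{identity}
  \lambda\,\ex(\cA f)(Y)
  =\int_0^1(1-u)\,\ex\bigl\{D^2f(Y^*)-D^2f(Y+u\Delta)\bigr\}[\Delta,\Delta]\,du .
\end{equation}

\medskip\noindent\emph{The estimate.}
Write $\|\xi\|_3:=(\ex\|\xi\|^3)^{1/3}$. For $1\le r\le4$ and
$\rho\in\{\pi,\pi',\pi^*\}$, the pair $(I_r,\rho(I_r))$ is uniform on $[n]^2$,
and so
\[
  \|v(I_r,\rho(I_r))\|_3=\mu:=(\Lambda(a)/n)^{1/3}.
\]
The increment $\Delta$ is a signed sum of four such terms, whence
$\|\Delta\|_3\le4\mu$. The three permutations agree outside
$\{I_1,\dots,I_4\}$, so that, for $\rho\in\{\pi,\pi'\}$,
\[
  \|Y(\rho)-Y^*\|\le\sum_{r=1}^4
     \bigl\{\|v(I_r,\rho(I_r))\|+\|v(I_r,\pi^*(I_r))\|\bigr\}.
\]
As $Y+u\Delta=(1-u)Y+uY'$, it follows that $\|Y+u\Delta-Y^*\|_3\le8\mu$ for
$0\le u\le1$. By H\"older's inequality, the right hand side of \eqref{identity}
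has modulus at most
\[
  \tfrac12L(f)\cdot8\mu\cdot(4\mu)^2=64L(f)\Lambda(a)/n .
\]
Division by $\lambda$ proves \eqref{bound1}.

\medskip\noindent\emph{Interpolation.}
Take $Z$ independent of $Y$, and put $U:=Y\cos\theta+Z\sin\theta$ and
$h(\theta):=\ex g(U)$, for $0\le\theta\le\pi/2$. The processes lie in the
finite dimensional span of the $J_{i/n}$, on which $g$ is $C^2$, with
derivatives of polynomial growth. We may therefore differentiate under the
expectation, and use Gaussian integration by parts,
$\ex\{W_i\psi(W)\}=\sum_j\sigma_{ij}\ex\,\partial_j\psi(W)$. The latter gives
$\ex Dg(U)[Z]=\sin\theta\;\ex\Sigma(D^2g(U))$, and hence, for
$0<\theta<\pi/2$,
\begin{align*}
  h'(\theta)
  &=-\sin\theta\;\ex Dg(U)[Y]+\sin\theta\cos\theta\;\ex\Sigma(D^2g(U))\\
  &=\tan\theta\;\ex(\cA f_{\theta,Z})(Y),
\end{align*}
where $f_{\theta,z}(w):=g(w\cos\theta+z\sin\theta)$. Now $f_{\theta,z}\in M$,
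with $L(f_{\theta,z})=L(g)\cos^3\theta$. Applying \eqref{bound1} conditionally
on $Z$, we find that
$|h'(\theta)|\le32\Lambda(a)L(g)\sin\theta\cos^2\theta$. Integration over
$[0,\pi/2]$ proves \eqref{bound2}.
\end{proof}

\begin{remark}
The form of the $v(i,j)$ played no part. If they are any elements of a real
normed space with $\sum_jv(i,j)=0$ for each $i$, and if $Z$ is the centred
Gaussian vector in their span with the same covariance as
$Y=\sum_iv(i,\pi(i))$, then \eqref{bound2} holds with $\Lambda(a)$ replaced by
$n^{-1}\sum_{i,j}\|v(i,j)\|^3$.
\end{remark}

\section{The functional limit theorem}

To pass from Theorem~\ref{main} to weak convergence, we need to control the
oscillation of $Y$ over short intervals. The next lemma reduces this to the
third moment of a single increment, which Theorem~\ref{main} can itself supply.
We use L\'evy's inequality in the following form (Ledoux and Talagrand 1991,
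Proposition~2.3): if the law of $(\xi_1,\dots,\xi_m)$ is invariant under
changes of sign of the individual coordinates, then, for all $x>0$,
\[
  \pr\Bigl[\max_{k\le m}|\xi_1+\dots+\xi_k|>x\Bigr]
  \le2\,\pr\bigl[|\xi_1+\dots+\xi_m|>x\bigr].
\]

\begin{lemma}\label{maximal}
Let $a$ satisfy \eqref{rows}, and let $R\subset[n]$ have $m\le n/3$ elements.
Then
\[
  \ex\max_{k\le n}\Bigl|\sum_{i\in R,\ i\le k}a(i,\pi(i))\Bigr|^3
  \le128\,\ex\Bigl|\sum_{i\in R}a(i,\pi(i))\Bigr|^3 .
\]
\end{lemma}

\begin{proof}
Relabelling the rows, we may take $R=[m]$, with $m\ge1$. For random vectors
$\xi$ in $\re^m$, define the norm
$N(\xi):=(\ex\max_{k\le m}|\xi_1+\dots+\xi_k|^3)^{1/3}$. By Jensen's
inequality, taking conditional expectations does not increase~$N$. Put
\[
  X_i:=a(i,\pi(i)),\qquad X_i':=a(i,\pi(m+i)),\qquad 1\le i\le m,
\]
and let $\kappa:=(\ex|X_1+\dots+X_m|^3)^{1/3}$. The vectors $X$ and $X'$ have
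the same law. Composing $\pi$ with the transposition of $i$ and $m+i$ changes
the sign of the $i$-th coordinate of $X-X'$, and leaves the others alone. Thus
L\'evy's inequality applies, and $N(X-X')\le2^{1/3}\cdot2\kappa$.

Let $\cG$ be generated by $\pi(1),\dots,\pi(m)$. Given $\cG$, the value
$\pi(m+i)$ is uniform on the $n-m$ unused columns, so that, by \eqref{rows},
\[
  \ex(X_i'\mid\cG)=-\frac1{n-m}\sum_{j=1}^ma(i,\pi(j))
  =-\frac1{n-m}\sum_{r=1}^ma(i,\pi(i\oplus r)),
\]
where $\oplus$ denotes addition modulo $m$ on $[m]$. For each $r$, the vector
$(a(i,\pi(i\oplus r)))_{i\le m}$ has the same law as~$X$. Hence
\[
  N(\ex(X'\mid\cG))\le\frac m{n-m}N(X)\le\tfrac12N(X).
\]
Since $X=\ex(X-X'\mid\cG)+\ex(X'\mid\cG)$, we conclude that
$N(X)\le2^{4/3}\kappa+\frac12N(X)$, that is, $N(X)^3\le128\kappa^3$.
\end{proof}

Now let $a\un$, $n\ge2$, be $n\times n$ matrices satisfying \eqref{rows}, with
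scale factors $s_n>0$. Write $Y_n$, $Z_n$ and $\Lambda\un(a)$ for the
quantities in \eqref{Y-def} and~\eqref{Z-def}, and define, for $t,u\in[0,1]$,
\begin{align*}
  f_n(t)&:=\frac1{ns_n^2}\sum_{i=1}^{\fl{nt}}\sum_{l=1}^n a\un(i,l)^2,\\
  g_n(t,u)&:=\frac1{n^2s_n^2}\sum_{i=1}^{\fl{nt}}\sum_{j=1}^{\fl{nu}}
            \sum_{l=1}^na\un(i,l)a\un(j,l).
\end{align*}

\begin{theorem}\label{limit}
Assume that $\Lambda\un(a)\to0$, and that $f_n$ and $g_n$ have pointwise limits
$f$ and $g$, of which $f$ is continuous. Then $Y_n$ converges in distribution
in $D[0,1]$, with the Skorohod topology, to a centred Gaussian process having
continuous paths and covariance function
$\sigma(t,u):=f(t\wedge u)-g(t,u)$.
\end{theorem}

\begin{proof}
From \eqref{cov},
\[
  \cov(Z_n(t),Z_n(u))=\frac n{n-1}\{f_n(t\wedge u)-g_n(t,u)\}\ \to\ \sigma(t,u).
\]
Applying \eqref{bound2} to the real and imaginary parts of
$w\mapsto\exp\{\mathrm i\sum_kc_kw(t_k)\}$, we see that the finite dimensional
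distributions of $Y_n$ converge to those of a centred Gaussian process with
covariance~$\sigma$.

For tightness, fix $q\ge4$ and let $n\ge12$. For $1\le r\le q$, put $t_r:=r/q$,
with $t_0:=0$, and
\[
  R_r:=\{i:\ \fl{nt_{r-1}}<i\le\fl{nt_r}\},\qquad
  d_{nr}:=f_n(t_r)-f_n(t_{r-1}).
\]
Let $\Lambda_{nr}$ be the contribution of the rows in $R_r$ to $\Lambda\un(a)$,
so that $\sum_r\Lambda_{nr}=\Lambda\un(a)$. By \eqref{cov},
\[
  \var\{Z_n(t_r)-Z_n(t_{r-1})\}
  =\frac{n\,d_{nr}}{n-1}
   -\frac1{n(n-1)s_n^2}\sum_{l=1}^n\Bigl(\sum_{i\in R_r}a\un(i,l)\Bigr)^2
  \le2d_{nr}.
\]
Replace the rows of $a\un$ outside $R_r$ by zeros, keeping the scale
factor~$s_n$, and apply \eqref{bound2} to the functional $w\mapsto|w(1)|^3$,
for which $L=6$. As the third absolute moment of the standard normal law is
less than~$2$, this gives
\[
  \ex|Y_n(t_r)-Y_n(t_{r-1})|^3\le6d_{nr}^{3/2}+64\Lambda_{nr}.
\]
Since $|R_r|\le n/4+1\le n/3$, Lemma~\ref{maximal} shows that
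\[
  V_r:=\sup_{t_{r-1}\le t\le t_r}|Y_n(t)-Y_n(t_{r-1})|
\]
satisfies $\ex V_r^3\le128\,(6d_{nr}^{3/2}+64\Lambda_{nr})$. Writing
$\omega(w,\delta):=\sup_{|t-u|\le\delta}|w(t)-w(u)|$, we have
$\omega(Y_n,1/q)^3\le27\sum_rV_r^3$. Hence, for an absolute constant~$C$,
\begin{align*}
  \limsup_{n\to\infty}\ex\,\omega(Y_n,1/q)^3
  &\le C\sum_{r=1}^q\{f(t_r)-f(t_{r-1})\}^{3/2}\\
  &\le Cf(1)\,\omega(f,1/q)^{1/2},
\end{align*}
because $f$ is non-decreasing and $f(0)=0$. The last expression tends to zero
as $q\to\infty$, by the continuity of~$f$.

Thus $Y_n(0)=0$, and
$\lim_{\delta\to0}\limsup_n\pr[\omega(Y_n,\delta)\ge\varepsilon]=0$ for each
$\varepsilon>0$. By Billingsley (1968, Theorem~15.5), these two properties
imply that $(Y_n)$ is tight in $D[0,1]$, and that each subsequential limit has
continuous paths. Any such limit has the finite dimensional distributions found
above, and these determine its law. This establishes both the existence of the
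limiting process and the convergence.
\end{proof}

Theorem~\ref{limit} is Theorem~3.3 of Barbour and Janson~(2009), with
$\Lambda\un(a)\to0$ in place of $\Lambda\un(a)\log^2n\to0$. The difference can
be seen even in the classical case of sampling without replacement. Let
$a\un(i,j)=c\un(j)$, where $c\un$ takes each of the values $1$ and $-1$ exactly
$k_n$ times and is zero otherwise, and let $s_n^2=2k_n$. Then $f(t)=t$,
$g(t,u)=tu$ and $\Lambda\un(a)=(2k_n)^{-1/2}$. Theorem~\ref{limit} gives the
Brownian bridge as the limit whenever $k_n\to\infty$, whereas the earlier
hypothesis requires that $k_n/\log^4n\to\infty$.

\end{document}
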